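\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=0.85in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\eps{\epsilon}
\def\bt{\mathbf{t}}
\def\rmi{\mathrm{i}}

\begin{document}

\title{Random Switching near Bifurcations beyond Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parameter of a smooth family of vector fields on $\R^d$ is switched by a finite Markov chain near a local bifurcation. Hurth and Kuehn classified the invariant probability measures when the family is a normal form. We classify them for the family itself, in any dimension and for all switching rates. Near a supercritical pitchfork or Hopf bifurcation there is exactly one invariant measure, unless the switching preserves the strong stable manifold of the equilibrium in a precise sense. In that case there is a trivial measure, and there are others if and only if its top Lyapunov exponent is strictly positive. There are then exactly three ergodic measures at a pitchfork and two at a Hopf point. No bracket condition, monotonicity or common equilibrium is assumed, and the case of a zero exponent is included. We also treat transcritical and subcritical bifurcations, and show that the normal-form threshold is in general correct only to leading order.
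\end{abstract}

\section{Introduction}

Suppose that the family of ordinary differential equations
\begin{equation}\label{eq:ODE}
x'=f(x,p),\qquad x\in\R^d,\quad p\in\R,
\end{equation}
has a local bifurcation at $(x,p)=(0,0)$. If $p$ jumps between finitely many small values according to a Markov chain, we obtain a piecewise deterministic Markov process (PDMP). We ask for its invariant probability measures (IPMs) near the origin.

Hurth and Kuehn~\cite{HK} answered this question for the truncated normal forms in dimensions one and two, with two values $p_-<0<p_+$ that are left at rates $\lambda_-$ and $\lambda_+$. For the supercritical pitchfork and Hopf normal forms they showed that the measure sitting at the origin is the only IPM if
\begin{equation}\label{eq:HK}
\lambda_+p_-+\lambda_-p_+\le0,
\end{equation}
and that otherwise there are exactly three, respectively two, ergodic IPMs. Several things prevent the transfer of this result to~\eqref{eq:ODE}.
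\begin{enumerate}
\item[(O1)] The center manifold and the normalizing transformation depend on $p$. In general no single change of coordinates serves all the switched fields.
\item[(O2)] The equilibrium usually moves with $p$.
\item[(O3)] Uniqueness is derived in~\cite{HK} from a Lie bracket condition. This can fail once there are stable directions, for instance if one appends the equation $y'=-y$ to a normal form.
\item[(O4)] The case of equality in~\eqref{eq:HK} is settled in~\cite{HK} by explicit densities, which are not available in general. In the blow-up results \cite[Theorems~3.7 and~4.1]{HK} it is left open.
\end{enumerate}

The closest general theory is that of Bena\"im and Strickler~\cite{BS} for vector fields with a common zero. They obtain extinction when the linearized growth rates are negative and persistence when they are positive. Their general uniqueness theorem requires an accessible point with a bracket condition, as in~\cite{BH,BLMZ15}. Related persistence and extinction criteria appear in~\cite{Ben,FS,HS,Str}; they also need a strict sign. Nguyen and Strickler~\cite{NS} handle a zero growth rate in a number of population models. Uniqueness without brackets is known under contraction on average~\cite{BLMZ12,CH}. For diffusions with a fixed point and suitably nondegenerate noise, Baxendale~\cite{Bax91,Bax94} described the bifurcation in terms of the Lyapunov exponent, including the value zero. Minimal invariant sets for the planar Hopf bifurcation with bounded noise are studied in~\cite{BHY}.

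Our main result, Theorem~\ref{thm:super}, gives the complete list of ergodic IPMs near a supercritical pitchfork or Hopf bifurcation of~\eqref{eq:ODE}, and the almost sure behaviour from every starting point. The only assumption on the switching is that one of the parameter values is negative. The neighbourhoods of $x=0$ and $p=0$ depend on $f$ alone, not on the rates or the number of states. Theorems~\ref{thm:trans} and~\ref{thm:sub} cover the transcritical and subcritical cases and close the gap in~(O4). We also show that~\eqref{eq:HK} can give the wrong answer for a planar Hopf family, and that the dichotomy suggested in~\cite[Section~5.1]{HK} for the Rosenzweig--MacArthur model does not occur.

The proofs work modulo the strong stable leaves, which depend on the future of the switching signal. Near the trivial measure we correct the logarithm of the distance so that it becomes almost a martingale plus a linear drift. This scheme follows Baxendale and Stroock~\cite{BaxStr,Bax91} and uses test functions of Lamperti's type~\cite{Lam}. Our corrector needs neither hypoellipticity nor a spectral gap, because the rotation during a single holding time provides enough smoothing. For uniqueness we combine the variation of switching times from~\cite{BH,BLMZ15} with Hopf's argument along stable leaves, in the spirit of asymptotic coupling~\cite{HMS}. A winding argument replaces the bracket condition.

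Some restrictions remain. The results are local, and the noncritical eigenvalues are assumed stable. At a transcritical point, and for the finer statements at a subcritical one, we keep a weakened form of the assumption in~\cite{HK} that the trivial branch is fixed. We do not study smoothness of densities.

Section~\ref{sec:background} fixes the setting and constructs the leaves. Section~\ref{sec:two} treats the supercritical and transcritical bifurcations, and Section~\ref{sec:one} the subcritical ones and the fold. Section~\ref{sec:app} locates the threshold and returns to the ecological model.

\section{Background}\label{sec:background}

\subsection{Local Bifurcation Theory}

Let $f$ be $C^\infty$ near $(0,0)$, with $f(0,0)=0$ and $A=D_xf(0,0)$. We assume that the spectrum of $A$ on the imaginary axis is either a simple eigenvalue $0$ (put $k=1$) or a simple pair $\pm\rmi\omega$ with $\omega>0$ (put $k=2$). The other $d-k$ eigenvalues have negative real part. After a linear change of coordinates and of time,
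\[
x=(z,y)\in\R^k\times\R^{d-k},\qquad A=\operatorname{diag}(A_c,A_s),\qquad \langle A_sy,y\rangle\le-|y|^2 .
\]
Here $A_c=0$ or $A_c=\omega J$, where $J$ is the rotation by a right angle.

Except at a fold, we assume that there is a smooth branch of equilibria $x_*(p)$ with $x_*(0)=0$; this is automatic for $k=2$. Let $\alpha(p)$ be the real part of the critical eigenvalue at $x_*(p)$, and assume $\alpha'(0)>0$. The type of the bifurcation is read off from $f(\cdot,0)$ on a center manifold. For $k=1$ it is \emph{transcritical} if the quadratic coefficient is nonzero, and we orient $z$ so that this coefficient is negative. It is a \emph{pitchfork} if the quadratic coefficient vanishes and the cubic one does not; no symmetry is required. For $k=2$ it is a \emph{Hopf} bifurcation if the first Lyapunov coefficient is nonzero. A pitchfork or Hopf bifurcation is \emph{supercritical} if the coefficient in question is negative, and \emph{subcritical} otherwise.

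We use the following classical facts~\cite{Carr,Kuz}. They concern small $p\ne0$ and forward orbits that stay in a fixed small neighbourhood of the origin.
\begin{enumerate}
\item[(B1)] In the supercritical cases, every such orbit converges to $x_*(p)$ if $p<0$. Moreover, $0$ is asymptotically stable for $f(\cdot,0)$.
\item[(B2)] In the transcritical case, every such orbit converges to $x_*(p)$ or to a second equilibrium $x_{**}(p)$. The $z$-component of $x_{**}(p)-x_*(p)$ has the sign of $p$.
\item[(B3)] In the subcritical cases, every such orbit converges to $x_*(p)$ if $p>0$.
\item[(B4)] At a fold, with the sign of $p$ suitably chosen, there is no such orbit if $p<0$.
\end{enumerate}

Next we localize. Let $\eta\le1/12$ be a small constant depending only on $f$. Replace $f$ by $r^{-1}f(rx,p)$ with $r$ small, and cut off $f-Ax$ outside $\{|x|\le3\}$. If $\eps$ is small, then for $|p|<\eps$
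\begin{equation}\label{eq:small}
f(x,p)=Ax+g(x,p),\qquad \sup_{x\in\R^d}\|D_x^jg(x,p)\|\le\eta\quad(0\le j\le3),
\end{equation}
and the relevant one of (B1)--(B4) holds in $\{|x|\le3\}$.

Finally we fix a compact neighbourhood $U\subset\{|x|\le2\}$ of $0$. In the supercritical cases, $U$ is a sublevel set of a smooth strict Lyapunov function of $f(\cdot,0)$. For small $\eps$, all fields $f(\cdot,p)$ then point into $U$. In the other cases, $U=\{|z|\le1,\ |y|\le c_0\}$ with $\eta<c_0\le1/4$. At a transcritical point, the $z$-component of $f(1,y,0)$ equals $r(a+O(|y|))+O(r^2)$ with $a<0$. Choosing $c_0,\eta,r,\eps$ small in this order, we arrange that trajectories can leave $U$ only through the face $z=-1$.

\subsection{Piecewise Deterministic Markov Processes}

Let $E$ be an irreducible continuous-time Markov chain on a finite set $I$ with $|I|\ge2$, and let $p_i\in(-\eps,\eps)$ for $i\in I$. \emph{Throughout, one index, written $-$, satisfies $p_-<0$.} Put $f_i=f(\cdot,p_i)$ and $x_-=x_*(p_-)$, a hyperbolic sink of $f_-$. The PDMP is $(X,E)$, where $X_t'=f_{E_t}(X_t)$. Its occupation measure is $\Pi_t=t^{-1}\int_0^t\delta_{(X_s,E_s)}\,ds$.

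A \emph{signal} is a piecewise constant map $\sigma:[0,\infty)\to I$, and $\theta_s\sigma=\sigma(s+\cdot)$. We write $\Phi_\sigma^t$ for the solution map, and identify $i\in I$ with the constant signal. For a fixed sequence $i_1,\dots,i_m$ put $\Phi^{\bt}=\Phi_{i_m}^{t_m}\circ\dots\circ\Phi_{i_1}^{t_1}$. The points $\Phi^\bt(x)$ with $t_j\ge0$ are \emph{reachable} from $x$. A set is \emph{positive invariant} if it contains all points reachable from it.

By an IPM we always mean one with full mass on $U\times I$. This notion does not depend on the cut-off. We need two standard facts~\cite{Ben,BLMZ15}. First, the support of an IPM has the form $S\times I$ with $S$ compact and positive invariant; we call $S$ the support as well. Second, every nonempty compact positive invariant set carries an invariant measure, and for any starting point in it, almost surely all limit points of $\Pi_t$ are invariant.

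\subsection{Strong Stable Leaves}

In this subsection, constants depend only on $A$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. Let
\[
\cC=\{(z,y):\ z\ne0,\ |y|\le|z|\}.
\]
Its connected components are called \emph{sectors}. There is one sector if $k=2$. If $k=1$ there are two, $\cC^+$ and $\cC^-$, according to the sign of $z$. By~\eqref{eq:small}, the next lemma applies to solutions of the variational equation, and to differences of two solutions with the same signal.

\begin{lem}\label{lem:cone}
Let $v'=(A+B(t))v$ with $\|B(t)\|\le\eta$, and let $t\ge0$. Then $|v(t)|\le e^{\eta t}|v(0)|$, and the following hold.
\begin{enumerate}
\item If $v(0)\in\cC$, then $v(t)$ stays in the same sector and $|v(t)|\ge\frac12e^{-2\eta t}|v(0)|$. For $k=2$, the angle of the $z$-component increases at a speed in $[\omega/2,2\omega]$.
\item If $v(t)\notin\cC$, then $|v(t)|\le2e^{-3t/4}|v(0)|$.
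\end{enumerate}
\end{lem}

\begin{proof}
Write $v=(z,y)$. We have $\langle Av,v\rangle\le0$, $|z'-A_cz|\le\eta|v|$ and $|y|'\le-|y|+\eta|v|$. Thus $|z|-|y|$ is strictly increasing where $|y|=|z|\neq0$, so $\cC$ is forward invariant. The estimates follow because $|v|\le\sqrt2|z|$ in $\cC$ and $|v|\le\sqrt2|y|$ outside $\cC$.
\end{proof}

The next lemma is a version of the Lyapunov--Perron construction. We prove it because we need bounds that are uniform in the signal. Let $P(z,y)=z$.

\begin{lem}\label{lem:leaf}
For each signal $\sigma$ there is a $C^1$ map $\pi_\sigma:\R^d\to\R^k$, depending measurably on $\sigma$, with $\pi_\sigma(z,0)=z$ and the following properties.
\begin{enumerate}
\item $\pi_\sigma(x)=\pi_\sigma(x')$ if and only if $\Phi^t_\sigma(x)-\Phi^t_\sigma(x')=O(e^{-t/2})$.
\item On $\{|y|\le2\}$ we have $\|D\pi_\sigma-P\|\le C\eta$, and $D\pi_\sigma$ is $C\eta$-Lipschitz.
\item On $\{|y|\le2\}$, the $C^1$ distance from $\pi_\sigma$ to $\pi_-$ tends to $0$ as $n\to\infty$, uniformly over signals that equal $-$ on $[0,n]$.
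\end{enumerate}
\end{lem}

\begin{proof}
Put $\|u\|_\gamma=\sup_{t\ge0}e^{\gamma t}|u(t)|$. For $\gamma\in[\frac14,\frac34]$ the operator
\[
(\cK u)(t)=\Big(-\int_t^\infty e^{(t-s)A_c}u_z(s)\,ds,\ \int_0^te^{(t-s)A_s}u_y(s)\,ds\Big)
\]
has norm at most $6$. Let $X(t)=\Phi^t_\sigma(x)$ and $G(X,u)=g(X+u,p_{\sigma(t)})-g(X,p_{\sigma(t)})$. Then
\[
\|G_u\|,\ \|G_{uu}\|,\ \|G_{uX}\|\le\eta,\qquad |G|,\ \|G_X\|,\ \|G_{XX}\|\le\eta|u| .
\]
The right side of
\[
u=(0,-e^{tA_s}y)+\cK G(X,u)
\]
is a $\frac12$-contraction in each of these norms. Its fixed point satisfies $\|u\|_{3/4}\le2|y|$ and is measurable in $\sigma$, being a limit of Picard iterates. The function $X+u$ is the solution starting at $(z+u_z(0),0)$. Define $\pi_\sigma(x)=z+u_z(0)$. By Lemma~\ref{lem:cone}, two different solutions starting in $\{y=0\}$ do not differ by $O(e^{-t/2})$. This proves part~1.

Let $\tilde X,\tilde u$ belong to $x+h$, where $x,x+h\in\{|y|\le3\}$. Gronwall's inequality gives
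\begin{equation}\label{eq:gronwall}
|\tilde X-X|\le e^{\eta t}|h|,\qquad |\tilde X-X-D\Phi^t_\sigma(x)h|\le e^{2\eta t}|h|^2 .
\end{equation}
Since $\frac34-\eta\ge\frac23$, the contraction estimate yields $\|\tilde u-u\|_{2/3}\le C|h|$. Let $u_1$, which is linear in $h$, solve
\[
u_1=(0,-e^{tA_s}h_y)+\cK\big[G_uu_1+G_XD\Phi_\sigma^t(x)h\big].
\]
Then $\|u_1\|_{2/3}\le C|h|$ and $|Pu_1(0)|\le C\eta|h|$. By Taylor's formula and~\eqref{eq:gronwall},
\[
\big|G(\tilde X,\tilde u)-G(X,u)-G_u(\tilde u-u)-G_XD\Phi^t_\sigma(x)h\big|\le C\eta e^{-t/2}|h|^2,
\]
because $\frac23-\eta$ and $\frac34-2\eta$ exceed $\frac12$. Hence $\|\tilde u-u-u_1\|_{1/2}\le C\eta|h|^2$. So $\pi_\sigma$ is differentiable with a uniform remainder $C\eta|h|^2$, and part~2 follows. The same argument on larger slabs shows that $\pi_\sigma$ is $C^1$ everywhere.

If two signals agree on $[0,n]$, their nonlinearities $G$ agree there, and both are bounded by $\eta|u|$ afterwards. The two fixed points therefore differ by $O(e^{-n/2})$ in $\|\cdot\|_{1/4}$. This gives uniform convergence in part~3, and part~2 upgrades it to $C^1$ convergence.
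\end{proof}

By part~2, for small $\eta$ and points of $U$,
\begin{equation}\label{eq:comp}
|D\pi_\sigma(x)v|\asymp|v|\ \text{ if }v\in\cC,\qquad |\pi_\sigma(x)-\pi_\sigma(x')|\asymp|x-x'|\ \text{ if }x-x'\in\cC .
\end{equation}
For $k=1$ these maps also preserve the sign of the sector. By part~1,
\begin{equation}\label{eq:semi}
\pi_{\theta_t\sigma}\circ\Phi^t_\sigma=\phi^t_\sigma\circ\pi_\sigma,\qquad\text{where }\phi^t_\sigma(z)=\pi_{\theta_t\sigma}(\Phi^t_\sigma(z,0)).
\end{equation}
Put $\zeta=\pi_--\pi_-(x_-)$. Then $\zeta\circ\Phi_-^t=\phi^t\circ\zeta$ for a $C^1$ flow $\phi$ on $\R^k$. Its generator $F$ satisfies $F\circ\zeta=D\zeta\,f_-$. Evaluating this on $\{y=0\}$ shows that $F(0)=0$ and that $F-A_c$ is $C\eta$-Lipschitz. For $k=2$, the nonzero orbits of $\phi$ therefore turn around $0$ at a speed in $[\omega/2,2\omega]$.

\begin{defn}
Let $W=\{x\in U:\zeta(x)=0\}$ be the strong stable manifold of $x_-$. Let $K$ be the closure of the set of points reachable from $x_-$. The switching is \emph{aligned} if $K\subset W$.
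\end{defn}

Alignment does not depend on the rates. If $d=k$, it means that $x_-$ is an equilibrium of every $f_i$. In any dimension it holds if the branch $x_*(p)$ lies in a linear subspace of $\{z=0\}$ that is invariant under all $f(\cdot,p)$, since all fields contract that subspace. In this case $K$ contains every $x_*(p_i)$. Examples are a fixed equilibrium $x_*(p)\equiv0$, and a branch that moves inside the fixed space of a symmetry or inside an invariant face complementary to the critical direction.

Call a nonempty compact positive invariant set $S\subset U$ \emph{thin} if no difference of two of its points lies in $\cC$. By Lemma~\ref{lem:cone}, any two trajectories in $S$ with the same signal approach each other at rate $e^{-3t/4}$. So each $\pi_\sigma$ is constant on $S$, and $S$ carries exactly one IPM.

Suppose that the switching is aligned. By~\eqref{eq:comp}, $K$ is thin. We call its IPM $\delta$ the \emph{trivial} measure. Along a trajectory from $x_-=(z_-,y_-)$ we have $|z-z_-|\le|y-y_-|$, hence $|y-y_-|'\le-\frac34|y-y_-|+\max_i|f_i(x_-)|$. Thus $K$ lies within $O(\eps)$ of $0$, in the interior of $U$.

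Let $\bar X$ be a trajectory in $K$ driven by the same chain $E$ as $X$, started at $x_-$ unless stated otherwise. Put
\[
V_t=X_t-\bar X_t,\qquad M_t=D\Phi^t_E(\bar X_0),\qquad \Lambda=\lim_{t\to\infty}t^{-1}\E\log\|M_t\| .
\]
The proof of Lemma~\ref{lem:corr} shows that the limit exists and is the same for all initial states in $K\times I$. It is the top Lyapunov exponent of $\delta$.

Let $\cS$ be the event that $V$ never enters $\cC$. On $\cS$ we have $V_t=O(e^{-3t/4})$ and $\pi_E(X_0)=\pi_E(x_-)$. By Fubini's theorem, $\cS$ has probability zero for Lebesgue-almost every starting point, and for every $X_0\ne x_-$ if $d=k$. Outside $\cS$, the process $V$ enters a sector and stays there.

\section{Two Nontrivial Trapping Regions}\label{sec:two}

As in~\cite{HK}, we begin with the bifurcations that have a trapping region on both sides of $p=0$. Recall that $U$ and $\eps$ depend only on $f$.

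\begin{thm}\label{thm:super}
Consider a supercritical pitchfork or Hopf bifurcation. For any finite $I$, any $p_i\in(-\eps,\eps)$ with $p_-<0$, any irreducible rates and any initial state in $U\times I$, the following statements hold.
\begin{enumerate}
\item If the switching is not aligned, there is exactly one IPM $\mu$. Its support is $K$, and $\Pi_t\to\mu$ almost surely.
\item If the switching is aligned and $\Lambda\le0$, then $\delta$ is the only IPM and $\Pi_t\to\delta$ almost surely. Almost surely outside $\cS$, we have $t^{-1}\log|V_t|\to\Lambda$ if $\Lambda<0$, and $\limsup_{t\to\infty}|V_t|>0$ if $\Lambda=0$.
\item If the switching is aligned and $\Lambda>0$, the ergodic IPMs are $\delta$ and one measure $\mu_\cD$ for each sector $\cD$. So there are exactly three at a pitchfork and exactly two at a Hopf point. Almost surely on the event that $V$ enters $\cD$, we have $\Pi_t\to\mu_\cD$.
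\end{enumerate}
If $d=k$, every ergodic IPM other than $\delta$ is absolutely continuous.
\end{thm}

The proof occupies the next three subsections. From now on, constants may depend on the $p_i$ and on the rates, but no further smallness of $\eta$ or $\eps$ is required in terms of them.

\subsection{Behaviour near the Trivial Measure}\label{ssec:near}

In this subsection the switching is aligned, and the type of the bifurcation plays no role. Since $\pi_\sigma$ is constant on $K$, the $k\times k$ matrix $N_t(\sigma)=D\phi^t_\sigma(\pi_\sigma(K))$ is well defined. Differentiating~\eqref{eq:semi} at $\bar x\in K$ gives
\begin{equation}\label{eq:N}
D\pi_{\theta_t\sigma}(\Phi^t_\sigma(\bar x))\,D\Phi^t_\sigma(\bar x)=N_t(\sigma)D\pi_\sigma(\bar x),\qquad N_{t+s}(\sigma)=N_t(\theta_s\sigma)N_s(\sigma).
\end{equation}
By~\eqref{eq:comp} and Lemma~\ref{lem:cone},
\begin{equation}\label{eq:NM}
|N_t(\sigma)D\pi_\sigma(\bar x)v|\asymp|D\Phi^t_\sigma(\bar x)v|\quad(v\in\cC),\qquad \|N_t(\sigma)^{\pm1}\|\le Ce^{2\eta t}.
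\end{equation}
Also $\|N_t(\sigma)\|\asymp\|D\Phi^t_\sigma(\bar x)\|$, because a unit vector whose image is not in $\cC$ has an image of norm at most $2e^{-3t/4}$. Finally, \eqref{eq:N} implies
\begin{equation}\label{eq:shift}
N_t(\sigma)=N_s(\theta_t\sigma)^{-1}N_t(\theta_s\sigma)N_s(\sigma).
\end{equation}
We write $N_t=N_t(E)$, and $\E_i$ for expectation given $E_0=i$. The key estimate says that every vector in $\cC$ grows almost as fast as the norm.

\begin{lem}\label{lem:nonconc}
There are $\beta\in(0,\frac12]$ and $C$ such that for all $t\ge0$, $(\bar x,i)\in K\times I$ and unit vectors $v\in\cC$,
\[
\E_i\bigg[\bigg(\frac{\|N_t\|}{|N_tD\pi_E(\bar x)v|}\bigg)^{\beta}\,\bigg]\le C .
\]
\end{lem}

\begin{proof}
For $k=1$ the ratio is bounded, so let $k=2$. Let $\tau$ be the first jump time of $E$. It is exponential, with some rate $q_i>0$, and independent of $E'=\theta_\tau E$. Fix $E'$ and put
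\[
w(s)=D\pi_{E'}(\Phi^s_i(\bar x))\,D\Phi^s_i(\bar x)v,\qquad s\ge0.
\]
By~\eqref{eq:N}, $w(\tau)=N_\tau D\pi_E(\bar x)v$. The vector $D\Phi^s_i(\bar x)v$ stays in $\cC$, and $f_i$ is bounded on $K$. Part~2 of Lemma~\ref{lem:leaf} therefore gives $w'=\omega Jw+O(\eta)|w|$ almost everywhere, with a constant depending only on $A$. So the angle $\vartheta(s)$ of $w(s)$ increases at a speed in $[\omega/2,2\omega]$.

Let $\vartheta_0$ be the angle of a direction most expanded by $N_t(E')$. Then
\[
|N_t(E')w(\tau)|\ge\|N_t(E')\|\,|w(\tau)|\,|\cos(\vartheta(\tau)-\vartheta_0)| .
\]
By~\eqref{eq:shift} with $s=\tau$ and by~\eqref{eq:NM}, the ratio in the lemma is at most $Ce^{8\eta\tau}/|\cos(\vartheta(\tau)-\vartheta_0)|$. For $\beta\le\frac12$, the integrals of $|\cos(\vartheta(s)-\vartheta_0)|^{-\beta}$ over unit intervals are uniformly bounded. Choose $\beta$ with $8\eta\beta<\min_iq_i$ and integrate over $\tau$.
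\end{proof}

\begin{lem}\label{lem:corr}
There is a function $H(\bar x,i,v)=\log|v|+\psi(\bar x,i,v/|v|)$ on $K\times I\times\cC$, with $\psi$ bounded and $\beta$-H\"older, such that for $\bar X_0=\bar x$ and all $s\ge0$,
\[
\E_i\,H(\bar X_s,E_s,M_sv)=H(\bar x,i,v)+\Lambda s .
\]
\end{lem}

\begin{proof}
Put $h_t(\bar x,i,v)=\E_i\log|N_tD\pi_E(\bar x)v|$ and $a_t(i)=\E_i\log\|N_t\|$. By~\eqref{eq:N} and the Markov property,
\begin{equation}\label{eq:markov}
h_{t+s}(\bar x,i,v)=\E_i\,h_t(\bar X_s,E_s,M_sv).
\end{equation}
Lemma~\ref{lem:nonconc} gives $h_t=\log|v|+a_t(i)+O(1)$, uniformly in all arguments. Apply~\eqref{eq:shift} with $s$ the hitting time of the state $-$, which has finite mean. This shows $a_t(i)=a_t+O(1)$, where $a_t=a_t(-)$. Now~\eqref{eq:markov} and~\eqref{eq:NM} yield $a_{t+s}=a_t+a_s+O(1)$. Hence $a_t/t$ converges, its limit is $\Lambda$, and $a_t=\Lambda t+O(1)$. Therefore $h_t-\Lambda t-\log|v|$ is uniformly bounded.

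For an invertible matrix $N$ and nonzero vectors $u,u'$, the inequality $\log(1+a)\le a^\beta/\beta$ gives
\[
\big|\log|Nu|-\log|Nu'|\big|\le\frac1\beta\bigg(\frac{\|N\|\,|u-u'|}{\min(|Nu|,|Nu'|)}\bigg)^\beta .
\]
Take $u=D\pi_E(\bar x)v$ and $u'=D\pi_E(\bar x')v'$ with unit vectors $v,v'\in\cC$. Lemmas~\ref{lem:leaf} and~\ref{lem:nonconc} show that $h_t$ is $\beta$-H\"older in $(\bar x,v)$ on unit vectors, uniformly in $t$. By the Arzel\`a--Ascoli theorem, the averages $n^{-1}\int_0^n(h_t-\Lambda t)\,dt$ converge uniformly along a subsequence to a function $H$ of the stated form. By~\eqref{eq:markov}, they satisfy the required identity up to an error $O(s/n)$.
\end{proof}

\begin{prop}\label{prop:near}
Let $\bar X_0\in K$ and $V_0\in\cC$.
\begin{enumerate}
\item If $\Lambda<0$, then $t^{-1}\log|V_t|\to\Lambda$ almost surely on $\{V_t\to0\}$. For each $\rho>0$, the probability that $\sup_t|V_t|\le\rho$ and $V_t\to0$ tends to $1$ uniformly as $V_0\to0$.
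\item If $\Lambda>0$, there is $b>0$ such that $\limsup_{t\to\infty}t^{-1}\int_0^t|V_s|^{-b}\,ds<\infty$ almost surely.
\item If $\Lambda\ge0$, then $\limsup_{t\to\infty}|V_t|>0$ almost surely.
\item If $\Lambda=0$, there is no stationary version of $(X,\bar X,E)$ with $V_0\in\cC$ almost surely and $\P(|V_0|<\rho)>0$ for all $\rho>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Uniformly in $\bar x\in K$ we have $\|D\Phi^t_-(\bar x)\|\asymp\|N_t(-)\|\asymp\|D\Phi^t_-(x_-)\|\to0$. So we can fix $T>1$ such that $\log\|M_T\|\le-2-2\|\psi\|_\infty$ whenever $E=-$ on $[1,T]$. This event has positive probability from every initial state. Put
\[
\xi_n=H(\bar X_{nT},E_{nT},V_{nT}),\qquad \Delta_n=\xi_{n+1}-\xi_n,
\]
and let $\cF_n$ be the past up to time $nT$. By Lemma~\ref{lem:cone}, $|\Delta_n|\le D$ for a constant $D$, and $\log|V_t|=\xi_n+O(1)$ for $nT\le t\le(n+1)T$. By~\eqref{eq:gronwall}, $V_T=M_TV_0+O(|V_0|^2)$. Both $V_T$ and $M_TV_0$ lie in $\cC$ and have norm comparable to $|V_0|$. Lemma~\ref{lem:corr} now gives constants $C,c>0$ and $s_1$ such that
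\begin{equation}\label{eq:drift}
\big|\E[\Delta_n\mid\cF_n]-\Lambda T\big|\le Ce^{\beta\xi_n},\qquad \P(\Delta_n\le-1\mid\cF_n)\ge c\qquad\text{on }\{\xi_n\le s_1\}.
\end{equation}
We lower $s_1$ as needed, and put $\kappa=\inf\{n\ge0:\xi_n>s_1\}$.

\emph{The case $\Lambda<0$.} For small $b>0$, \eqref{eq:drift} gives $\E[e^{b\Delta_n}\mid\cF_n]\le q<1$ on $\{\xi_n\le s_1\}$. Hence $\P(\kappa<\infty)\le e^{b(\xi_0-s_1)}$, and $\sum_ne^{b\xi_n}<\infty$ almost surely on $\{\kappa=\infty\}$. On $\{V_t\to0\}$ the conditional drift tends to $\Lambda T$, so $\xi_n/n\to\Lambda T$ by the strong law for martingales. This proves part~1.

\emph{The case $\Lambda>0$.} This is the usual persistence argument~\cite{Ben}. For small $b>0$ and $w_n=e^{-b\xi_n}$, we get $\E[w_{n+1}\mid\cF_n]\le qw_n+C$ with $q<1$, and a bound of the same form for $w_n^2$. Thus $\sup_n\E w_n^2<\infty$. The strong law for martingales gives $\limsup_n n^{-1}\sum_{m<n}w_m\le C/(1-q)$. This proves part~2, and part~3 for $\Lambda>0$.

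\emph{The case $\Lambda=0$.} Since $e^u-1-u\ge0$, \eqref{eq:drift} gives on $\{\xi_n\le s_1\}$
\[
\E[e^{\beta\Delta_n}-1\mid\cF_n]\ge c(e^{-\beta}-1+\beta)-C\beta e^{\beta\xi_n}\ge c'>0 .
\]
Put $u_\pm(s)=-s\pm Le^{\beta s}$ with $L=C/c'$. If $\xi_0\le s_1$, then $u_+(\xi_{n\wedge\kappa})$ is a submartingale and $u_-(\xi_{n\wedge\kappa})$ is a supermartingale.

The supermartingale is bounded below, so it converges. On $\{\kappa=\infty\}$, the conditional Borel--Cantelli lemma gives $\Delta_n\le-1$ infinitely often. This is incompatible with convergence, because $u_-'\le-1$. Hence $\kappa<\infty$ almost surely, and part~3 follows from the Markov property.

The submartingale has bounded increments. If $\E\kappa<\infty$, optional stopping yields $u_+(\xi_0)\le\max_{[s_1,s_1+D]}u_+$. This fails when $\xi_0$ is very negative. So there is $s_2<s_1$ such that
\begin{equation}\label{eq:null}
\E\kappa=\infty\quad\text{for every initial state with }\xi_0\le s_2 .
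\end{equation}

Suppose that a stationary version as in part~4 exists, and extend it to negative times. The events
\[
G_m=\{\xi_{-m}>s_1,\ \xi_j\le s_1\text{ for }-m<j\le0\},\qquad m\ge0,
\]
are disjoint. Their union has probability one, since $\kappa<\infty$ almost surely and the process is stationary. So $G=G_m\cap\{\xi_0\le s_2\}$ has positive probability for some $m$. By stationarity, $\P(G\cap\{\kappa>n\})\le\P(G_{m+n})$. Summing over $n\ge0$ gives $\E[\kappa\mathbf 1_G]\le1$. This contradicts~\eqref{eq:null} and the Markov property.
\end{proof}

The following lemma connects Proposition~\ref{prop:near} with IPMs.

\begin{lem}\label{lem:pair}
Let $\mu\ne\delta$ be an ergodic IPM. There are a sector $\cD$ and a stationary version of $(X,\bar X,E)$ such that $(X_0,E_0)$ has law $\mu$ and $V_t\in\cD$ for all $t$, almost surely.
\end{lem}

\begin{proof}
Let $S$ be the support of $\mu$. The Krylov--Bogoliubov argument on $S\times K\times I$ gives a stationary version with marginal $\mu$, which we extend to negative times. Ergodicity and $\mu\ne\delta$ imply $\mu(K\times I)=0$, so $V_0\ne0$. Since $V$ is bounded in backward time, part~2 of Lemma~\ref{lem:cone} forces $V_t\in\cC$. For $k=1$, the sector is determined by the sign of $\zeta(X_t)=\pi_-(X_t)-\pi_-(\bar X_t)$. This sign is constant in time, hence deterministic by ergodicity of $\mu$.
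\end{proof}

\subsection{Uniqueness without Bracket Conditions}

Call $w\in\R^k$ \emph{regularly reached} from a set $S$ if there are $x\in S$, a sequence of indices and strictly positive times $\bt^0$ such that the map $\bt\mapsto\zeta(\Phi^\bt(x))$ has value $w$ and rank $k$ at $\bt^0$.

\begin{lem}\label{lem:overlap}
Let $\mu_1,\mu_2$ be ergodic IPMs with supports $S_1,S_2$. If some $w$ is regularly reached from both $S_1$ and $S_2$, then $\mu_1=\mu_2$.
\end{lem}

\begin{proof}
For $a=1,2$, let $x_a\in S_a$ be the given point. By irreducibility, we can insert further indices with very short times into the given sequence, so that it becomes a possible path $i_1,\dots,i_m$ of $E$ which can be followed by a jump to $-$. We obtain bounded open sets $O_a$ of positive times and a ball $B$ around $w$ with the following property. Every map on $O_a$ that is sufficiently $C^1$-close to $\bt\mapsto\zeta(\Phi^\bt(x_a))$ is a submersion whose image contains $B$.

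By Birkhoff's theorem there is $x_a'\in S_a$, arbitrarily close to $x_a$, such that $\Pi_t\to\mu_a$ almost surely from $(x_a',i_1)$. Condition on the chain first visiting $i_1,\dots,i_m,-$. The first $m$ holding times then have a positive density. The remaining signal $\sigma$ is independent of them and has the law of $E$ started at $-$. By Fubini's theorem, almost every $\sigma$ has the following property for both values of $a$: for Lebesgue-almost every $\bt\in O_a$, the occupation measures of the trajectory that starts at $\Phi^\bt(x_a')$ and is driven by $\sigma$ converge to $\mu_a$.

Choose such a $\sigma$ that equals $-$ on a long initial interval; these signals have positive probability. By part~3 of Lemma~\ref{lem:leaf}, both maps
\[
O_a\ni\bt\mapsto\pi_\sigma(\Phi^\bt(x_a'))-\pi_-(x_-)
\]
are submersions whose images contain $B$. A submersion takes a set of full measure onto almost all of its image. So there are good times $\bt_1\in O_1$ and $\bt_2\in O_2$ at which the two maps agree. By part~1 of Lemma~\ref{lem:leaf}, the two trajectories driven by $\sigma$ are asymptotic. Hence $\mu_1=\mu_2$.
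\end{proof}

\begin{prop}\label{prop:unique}
Let $\mu_1,\mu_2$ be ergodic IPMs with supports $S_1,S_2$, and suppose that all $f_-$-orbits in $S_1\cup S_2$ converge to $x_-$. Then $\mu_1=\mu_2$ in each of the following cases.
\begin{enumerate}
\item $k=1$, and $\zeta$ takes a positive value on both supports, or a negative value on both.
\item $k=2$, and the switching is not aligned.
\item $k=2$, the switching is aligned, and $\mu_1,\mu_2\ne\delta$.
\end{enumerate}
If moreover $d=k$, this measure is absolutely continuous.
\end{prop}

\begin{proof}
In each case we verify the hypothesis of Lemma~\ref{lem:overlap}.

\emph{Case 1.} Let $x\in S_a$ with, say, $\zeta(x)>0$. The function $s\mapsto\zeta(\Phi^s_-(x))=\phi^s(\zeta(x))$ tends to $0$. Its derivative never vanishes, since $F$ is Lipschitz. So every small $w>0$ is regularly reached from $S_a$.

\emph{Case 2.} Both supports contain $x_-$, and hence $K$. As $W$ is closed, there is a composition of flows $\Theta=\Phi^{\bt}$ with positive times such that $x^*=\Theta(x_-)$ satisfies $\zeta(x^*)\ne0$. Since $x^*\in S_1\cap S_2$, it suffices to show that
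\[
\Xi(s,s')=\zeta\big(\Phi_-^{s'}\circ\Theta\circ\Phi_-^s(x^*)\big)
\]
has rank two at some point $(s,0)$ with $s>0$. The rank then persists for small $s'>0$.

As $s\to\infty$, we have $\partial_{s'}\Xi(s,0)\to F(\zeta(x^*))\ne0$. On the other hand, $\partial_s\Xi(s,0)=D\zeta\,D\Theta\,v(s)$, where $v(s)=f_-(\Phi^s_-(x^*))$ solves the variational equation. Now $D\zeta\,v(s)=F(\phi^s(\zeta(x^*)))$ has norm at least $ce^{-C\eta s}$, with $C$ depending only on $A$. By Lemma~\ref{lem:cone}, $v(s)\in\cC$ for large $s$, and the angle of $Pv(s)$ tends to infinity. Applying $D\Theta$ changes this angle by at most $2\omega\sum_jt_j$. Replacing $P$ by $D\zeta$ changes it by less than $1$. Thus $\partial_s\Xi(s,0)$ is nonzero and turns infinitely often, while $\partial_{s'}\Xi(s,0)$ has a nonzero limit. The two vectors are therefore independent for some $s$.

\emph{Case 3.} Use polar coordinates $(r,\vartheta)\in(0,\infty)\times\R$ on the universal cover of $\R^2\setminus\{0\}$. Each lifted orbit of $\phi$ meets $\{\vartheta=0\}$ exactly once, and transversally. Let $\Psi(r,\vartheta)$ be the radius of that intersection for the orbit through $(r,\vartheta)$. Then $\Psi$ is $C^1$ and constant on orbits. The return map $R$ of the positive half-axis is an increasing homeomorphism. The basin of $0$ meets this half-axis in an interval $(0,r_*)$, where $r_*$ is a fixed point of $R$ or is infinite. For $0<r<r_*$,
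\begin{equation}\label{eq:Psi}
\Psi(r,2\pi n)=R^{-n}(r)\uparrow r_*\qquad(n\to\infty).
\end{equation}

Take a typical trajectory of the stationary process given by Lemma~\ref{lem:pair} for $\mu_a$. It satisfies $X_t\in S_a$ and $V_t\in\cC$, and $\limsup|V_t|>0$ by Poincar\'e recurrence. The curve $\gamma_a(t)=\zeta(X_t)=\pi_-(X_t)-\pi_-(\bar X_t)$ lies in the basin of $0$, and $|\gamma_a|\asymp|V|$. Between jumps, with $i=E_t$,
\[
\gamma_a'=D\pi_-(X)\big(f_i(X)-f_i(\bar X)\big)+\big(D\pi_-(X)-D\pi_-(\bar X)\big)f_i(\bar X)=\omega J\gamma_a+O(\eta)|\gamma_a| ,
\]
with a constant depending only on $A$. So the lift of $\gamma_a$ crosses the rays $\vartheta=2\pi n$ at bounded time intervals, and the crossing radii do not tend to $0$. By~\eqref{eq:Psi}, the function $\Psi\circ\gamma_a$, which has values in $(0,r_*)$, has supremum $r_*$.

The ranges of $\Psi\circ\gamma_1$ and $\Psi\circ\gamma_2$ thus share an interval. By Sard's theorem for $C^1$ functions of one variable, this interval contains a value that is regular for both functions and is not taken at a jump time. So $\gamma_1$ and $\gamma_2$ cross one and the same orbit of $\phi$ transversally. Let $x_a\in S_a$ be the position shortly before the crossing, and $i_a$ the active index. The map
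\[
(t,s)\mapsto\zeta\big(\Phi^s_-\circ\Phi^t_{i_a}(x_a)\big)=\phi^s\big(\zeta(\Phi^t_{i_a}(x_a))\big)
\]
has rank two when $t$ is the time of crossing, for every $s>0$. Hence all points far enough along that orbit are regularly reached from both supports.

Finally let $d=k$, so that $\zeta(x)=x-x_-$. We argue as in~\cite{BH,BLMZ15}. The submersion just found shows that the law of the process started from $\mu_1$, at an independent exponential time, has a nonzero absolutely continuous part. This law is $\mu_1$. The absolutely continuous part of an IPM is invariant, since the solution maps are diffeomorphisms. By ergodicity it is all of $\mu_1$.
\end{proof}

\subsection{Supercritical Pitchfork and Hopf Bifurcations}\label{ssec:super}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
The set $U$ is positive invariant, and by~(B1) the flow of $f_-$ attracts it uniformly to $x_-$. So IPMs exist, and the support of each contains $K$.

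If the switching is not aligned, $\zeta$ does not vanish identically on $K$. By case~1 or~2 of Proposition~\ref{prop:unique}, there is only one ergodic IPM, hence only one IPM. Its support is $K$, because $K$ carries an IPM. Convergence of $\Pi_t$ follows from uniqueness. This proves part~1.

Now let the switching be aligned. For a sector $\cD$, put
\[
\Sigma_\cD=\{(x,\bar x)\in U\times K:\ x-\bar x\in\cD\cup\{0\}\}.
\]
We use only the following property:
\begin{equation}\label{eq:trap}
\Sigma_\cD\text{ is compact and positive invariant, and $f_-$ attracts it uniformly to }(x_-,x_-).
\end{equation}
It implies that for every $\rho>0$ there are $t_\rho,c_\rho>0$ with
\begin{equation}\label{eq:access}
\P(|V_{t_\rho}|<\rho)\ge c_\rho\quad\text{for all initial states in }\Sigma_\cD\times I .
\end{equation}
By the strong Markov property, it suffices to prove the pathwise statements for initial states in $\Sigma_\cD\times I$ with $V_0\in\cD$.

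Let $\Lambda<0$. By~\eqref{eq:access} and part~1 of Proposition~\ref{prop:near}, the conditional probability of $\{V_t\to0\}$ given the past is always bounded below by a positive constant. By L\'evy's zero-one law, $V_t\to0$ almost surely, and the rate is $\Lambda$. In particular there is no stationary version with $V\in\cD$. If $\Lambda=0$, such a version is excluded by~\eqref{eq:access} and part~4 of Proposition~\ref{prop:near}, while part~3 gives $\limsup|V_t|>0$. In both cases Lemma~\ref{lem:pair} shows that $\delta$ is the only IPM. This proves part~2.

Let $\Lambda>0$. Since $|\zeta(X_t)|\asymp|V_t|$, part~2 of Proposition~\ref{prop:near} shows that almost surely every limit point of $\Pi_t$ is an IPM with no mass on $\{\zeta=0\}$. For $k=1$, it lives where $\zeta$ has the sign of $\cD$. By case~1 or~3 of Proposition~\ref{prop:unique}, all ergodic components of all these limit points equal one measure $\mu_\cD\ne\delta$. So $\Pi_t\to\mu_\cD$. The measures for different sectors are distinct. By Lemma~\ref{lem:pair} and Proposition~\ref{prop:unique}, every ergodic IPM other than $\delta$ is one of them. This proves part~3. The last assertion is contained in Proposition~\ref{prop:unique}.
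\end{proof}

\subsection{Transcritical Bifurcation}

Here, and in part of Section~\ref{sec:one}, we assume the following.
\begin{enumerate}
\item[(A)] The switching is aligned, and there is an index $+$ with $p_+>0$ and $x_+:=x_*(p_+)\in K$.
\end{enumerate}
This holds in particular in the setting of~\cite{HK}, where $x_*(p)\equiv0$ and $p_-<0<p_+$.

\begin{thm}\label{thm:trans}
Consider a transcritical bifurcation, assume \textup{(A)}, and let $X_0\in U$.
\begin{enumerate}
\item If $\Lambda\le0$, then $\delta$ is the only IPM. If $\Lambda>0$, there is exactly one further ergodic IPM $\mu_{\cC^+}$.
\item On the event that $V$ enters $\cC^+$, the process stays in $U$, and the pathwise conclusions of parts~2 and~3 of Theorem~\ref{thm:super} hold.
\item Almost surely on the event that $V$ enters $\cC^-$, the process leaves $U$ if $\Lambda\ge0$. If $\Lambda<0$, it leaves $U$ or $t^{-1}\log|V_t|\to\Lambda$.
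\end{enumerate}
\end{thm}

\begin{proof}
The process can leave $U$ only through the face $z=-1$. This cannot happen while $V\notin\cC^-$, because then $PV\ge-2c_0\ge-\frac12$, and $K$ is close to $0$. The difference of two distinct equilibria of one field lies in $\cC$, by Lemma~\ref{lem:cone}. So~(B2) gives
\[
x_{**}(p_-)-x_-\in\cC^-,\qquad x_{**}(p_+)-x_+\in\cC^+ .
\]
An $f_-$-orbit in $\Sigma_{\cC^+}$ therefore converges to $(x_-,x_-)$. The convergence is uniform by compactness and stability of $x_-$. Thus~\eqref{eq:trap} holds for $\cD=\cC^+$, and the argument of Section~\ref{ssec:super} applies to this sector.

Now let $x\in U$, $\bar x\in K$ and $x-\bar x\in\cC^-$. We claim that the $f_+$-orbit of $x$ leaves $U$. Since $K$ is thin and contains $x_+$, the orbit of $\bar x$ converges to $x_+$ at rate $e^{-3t/4}$. The orbit of $x$ cannot converge to $x_{**}(p_+)$, which lies in $x_++\cC^+$. If it converged to the hyperbolic equilibrium $x_+$, it would do so at rate $O(e^{-t/2})$ by the stable manifold theorem, contrary to part~1 of Lemma~\ref{lem:cone}. The claim follows from~(B2).

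By compactness, the exit time under $f_+$ is bounded if $|x-\bar x|$ is bounded below. From any state, $E$ has positive probability to reach $+$ within one time unit and then stay there for a prescribed time. So from states with $V\in\cC^-$ and $|V|\ge\rho$, the probability of leaving $U$ is bounded below. By L\'evy's zero-one law, almost surely the process leaves $U$ or $V_t\to0$. Part~3 now follows from Proposition~\ref{prop:near}. It also follows that the sector in Lemma~\ref{lem:pair} cannot be $\cC^-$, which completes the proof of part~1.
\end{proof}

\section{One Nontrivial Trapping Region}\label{sec:one}

\subsection{Subcritical Pitchfork and Hopf Bifurcations}

\begin{thm}\label{thm:sub}
Consider a subcritical pitchfork or Hopf bifurcation, with $p_+>0$ for some index $+$, and let $X_0\in U$.
\begin{enumerate}
\item There is at most one IPM. If there is none, the process leaves $U$ almost surely.
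\item Under \textup{(A)} with $\Lambda\ge0$, the process leaves $U$ almost surely outside $\cS$.
\item Under \textup{(A)} with $\Lambda<0$, almost surely outside $\cS$ the process leaves $U$ or $t^{-1}\log|V_t|\to\Lambda$. The probability that it stays in $U$ tends to $1$ as $X_0\to x_-$.
\end{enumerate}
\end{thm}

\begin{proof}
By~(B3) and the stable manifold theorem, an $f_+$-orbit that stays in $U$ converges to $x_*(p_+)$ at rate $O(e^{-t/2})$. So two points whose $f_+$-orbits stay in $U$ never differ by an element of $\cC$.

Let $S$ be the set of points from which only points of $U$ are reachable. It is compact and positive invariant, and it contains the support of every IPM. If $S$ is nonempty, it is thin and carries exactly one IPM. If $S$ is empty, every point of $U$ can be steered out of $U$. By compactness, the probability of leaving $U$ within a fixed time is then bounded below, so exit is almost sure. This proves part~1.

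Under~(A), the first observation shows that the $f_+$-orbit of $x\in U$ leaves $U$ whenever $x-\bar x\in\cC$ for some $\bar x\in K$. As in the proof of Theorem~\ref{thm:trans}, almost surely outside $\cS$ the process leaves $U$ or $V_t\to0$. Parts~2 and~3 follow from Proposition~\ref{prop:near}. For the last assertion, note that $K$ lies in the interior of $U$, and that $|V_t|\le2|V_0|$ until $V$ enters $\cC$.
\end{proof}

\begin{remark}
For the transcritical and subcritical normal forms, the proofs of Theorems~\ref{thm:trans} and~\ref{thm:sub} apply with any large box $U$. So in the case of equality in~\eqref{eq:HK}, a trajectory starting at $x<0$ (transcritical) or $x\ne0$ (subcritical) almost surely reaches the region where both fields blow up. For these normal forms one can also see this from Proposition~\ref{prop:near}, whose proof is local, applied to the scalar or radial equation.
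\end{remark}

\subsection{Fold Bifurcation}

By~(B4), every $f_-$-orbit leaves $U$, and by compactness it does so in bounded time. Hence there is no IPM, and the exit time from $U$ has an exponential tail. The local content of~\cite[Theorem~4.2]{HK} thus carries over to $\R^d$ unchanged.

\section{Applications}\label{sec:app}

In this section $I=\{-,+\}$ and $p_-<0<p_+$, the rates $\lambda_\pm$ are as in the introduction, and $\nu_\pm=\lambda_\mp/(\lambda_++\lambda_-)$ are the stationary probabilities of $E$.

\subsection{Location of the Threshold}

Let $x_*(p)\equiv0$, so that $K=\{0\}$. Put $A_\pm=Df_\pm(0)$, $\Delta=p_+-p_-$ and $\bar\alpha=\nu_-\alpha(p_-)+\nu_+\alpha(p_+)$. For the normal forms, $\Lambda=\bar\alpha$, and $\Lambda\le0$ is exactly~\eqref{eq:HK}.

\begin{prop}\label{prop:threshold}
The following statements hold for small $\eps$.
\begin{enumerate}
\item $|\Lambda-\bar\alpha|\le C\Delta^2$, where $C$ depends only on $f$ and not on the rates.
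\item If $d=k=2$, then $\Lambda\ge\bar\alpha$, with equality if and only if $A_+$ and $A_-$ commute.
\end{enumerate}
\end{prop}

\begin{proof}
In part~1 all constants are independent of the rates. Choose a basis, depending smoothly on $p_-$, in which $A_-$ is block diagonal with critical block $\alpha(p_-)$ or $\alpha(p_-)+\omega_-J$. Write $A_+=A_-+\Delta B$, and let $b_0$ be the trace of the critical block of $B$ divided by $k$. Then $\alpha(p_+)=\alpha(p_-)+\Delta b_0+O(\Delta^2)$.

As in Lemma~\ref{lem:cone}, a cone $\{|y|\le C\Delta|z|\}$ is invariant for the linear system. So the direction of $M_tv=(z,y)$, together with $E$, has a stationary law in this cone. By Lemma~\ref{lem:corr}, $\Lambda$ is the stationary mean of
\[
(\log|z|)'=\alpha(p_-)+\Delta\mathbf 1_{\{E=+\}}\big(b_0+\operatorname{Re}(b_1e^{2\rmi\vartheta})\big)+O(\Delta^2).
\]
Here $\vartheta$ is the angle of $z$, the constant $b_1$ is bounded, and $b_1=0$ if $k=1$. For $k=2$ we have $\vartheta'=\omega_-+O(\Delta)$. Stationarity gives, for $m_\pm=\E[e^{2\rmi\vartheta}\mathbf 1_{\{E=\pm\}}]$,
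\[
m_++m_-=O(\Delta),\qquad (2\rmi\omega_--\lambda_+-\lambda_-)m_+=-\lambda_-(m_++m_-)+O(\Delta).
\]
So $m_+=O(\Delta)$, and part~1 follows.

For part~2, $\Lambda-\bar\alpha$ is the top exponent for the traceless matrices $A^0_\pm=A_\pm-\alpha(p_\pm)$. Each generates a group conjugate to $SO(2)$. If they commute, the two groups coincide and the exponent is $0$. Otherwise they preserve no common inner product, so together they generate a noncompact group that preserves no finite union of lines. The products $e^{\tau_+A_+^0}e^{\tau_-A_-^0}$ over consecutive pairs of holding times are independent and identically distributed in $SL_2(\R)$, with bounded norm, and their support contains both groups. By Furstenberg's theorem~\cite{Fur}, their exponent is positive.
\end{proof}

The inequality $\Lambda\ge\bar\alpha$ itself is the trace bound in~\cite{BS}. Part~1 shows that the criterion~\eqref{eq:HK} is correct whenever $|\nu_-p_-+\nu_+p_+|>C\Delta^2$. Inside this window it can fail. The family
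\[
f(x,p)=(2px_1-x_2,\ x_1)-|x|^2x
\]
has a supercritical Hopf bifurcation with $\alpha(p)=p$, and $A_+,A_-$ do not commute. When equality holds in~\eqref{eq:HK}, we have $\Lambda>0$. The system then has two ergodic IPMs, whereas its normal form has one.

\subsection{The Paradox of Enrichment}

The Rosenzweig--MacArthur model considered in~\cite[Section~5.1]{HK} is
\[
u'=u\Big(1-\frac up\Big)-\frac{uv}{1+u},\qquad v'=\frac{3uv}{1+u}-v,
\]
where $p$ is the carrying capacity. The coexistence equilibrium $\big(\frac12,\frac{3(2p-1)}{4p}\big)$ has a supercritical Hopf bifurcation at $p=2$. On the basis of the normal form, it was suggested in~\cite{HK} that suitable rates leave only a trivial IPM and so suppress the oscillations.

However, the equilibrium moves with $p$. Since $d=k$, switching between $p_-<2<p_+$ is never aligned. By part~1 of Theorem~\ref{thm:super}, for $p_\pm$ close to $2$ and \emph{all} rates, there is exactly one IPM near the equilibrium, and it is absolutely continuous. Its support contains the $f_+$-orbit of the sink of $f_-$, and therefore the whole limit cycle of $f_+$. The rates affect how often large oscillations occur, but no choice of rates removes them.

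\end{document}
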